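# Shifts and radiation in the collision of oblique dark solitons at large finite Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the crossing of two oblique dark solitons of arbitrary depths in a two-dimensional nonlinear Schrödinger flow with a large Mach number $M$. We construct exact stationary solutions describing the crossing, on domains that exhaust the plane as $M\to\infty$, and prove that they approach the integrable one-dimensional two-soliton solution at the sharp rate $M^{-2}$. The $M^{-2}$ correction to the shifts and the spectrum of the emitted waves are obtained in closed form. Every pair of solitons radiates, and the soliton parameters move apart by an explicit amount of order $M^{-4}$.

---

**1.** A straight dark soliton in a two-dimensional (2D) superfluid at rest is destroyed by the snake instability [1]. The oblique solitons that trail an obstacle in a fast flow [2] survive, because growing perturbations are carried downstream [3], and they have been seen in a polariton condensate [4]. Annibale and Gammal [5] simulated the crossing of two such solitons and saw no radiation. They estimated the shifts from the formal hypersonic reduction [6] to the 1D nonlinear Schrödinger (NLS) equation, solved by Zakharov and Shabat [7], and conjectured that the collision becomes integrable asymptotically.

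Khamis and Gammal [8] then tried a Hirota two-soliton ansatz in the 2D equation. The two bilinear equations require different values of the interaction coefficient, so the ansatz is not a solution and does not determine the correction to the shifts. Transparent collisions were also reported in simulations of the equivalent nonlinear Helmholtz equation [9], and the angular dependence of the shifts is known for shallow solitons [10,11]. For solitons of finite depth we know of no published justification of the hypersonic description of the collision, or calculation of the leading departure from it. Both are given here.

&nbsp;

**2.** Stationary flows of the equation $i\psi_t=-\frac12\Delta\psi+|\psi|^2\psi$ have the form $\psi=\Psi(x,y)e^{iMx-i(1+M^2/2)t}$, where

$$iM\Psi_x+\tfrac12\Delta\Psi+F(\Psi)=0,\qquad F(\Psi)=(1-|\Psi|^2)\Psi. \tag{1}$$

The oblique soliton inclined at the angle $\theta$ is [2]

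$$S_\lambda(s)=\nu\tanh\nu s+i\lambda,\qquad s=y\cos\theta-x\sin\theta,\quad \lambda=M\sin\theta,\quad \nu=\sqrt{1-\lambda^2}. \tag{2}$$

We fix $1>\lambda_1>\lambda_2>-1$ and put $\ell=\lambda_1-\lambda_2$ and $\theta_j=\arcsin(\lambda_j/M)$. All constants below may depend on $\lambda_1,\lambda_2$.

We take $s_1,s_2$ as coordinates, write $\partial_j=\partial/\partial s_j$, and define $Y,T$ by $s_j=Y-\lambda_jT$. Then $Y=[1+O(M^{-2})]y$ and $T=x/M+O(M^{-2})y$. Since $M\partial_x=\partial_T$, $\partial_Y=\partial_1+\partial_2$ and $\Delta=\partial_1^2+\partial_2^2+2\cos(\theta_1-\theta_2)\partial_1\partial_2$, Eq. (1) becomes exactly

$$i\Psi_T+\tfrac12\Psi_{YY}+F(\Psi)=\kappa\,\partial_1\partial_2\Psi,\qquad \kappa=1-\cos(\theta_1-\theta_2)=\frac{\ell^2}{2M^2}+O(M^{-4}). \tag{3}$$

The right-hand side vanishes on each of the two solitons separately.

Let $z_j=\lambda_j+i\nu_j=e^{i\phi_j}$ with $0<\phi_j<\pi$, and

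$$\sigma=\frac{\phi_1+\phi_2}2,\quad \beta=\frac{\phi_1-\phi_2}2,\quad \rho=\frac{\sin\beta}{\sin\sigma},\quad A=\rho^2=\frac{\ell^2+(\nu_1-\nu_2)^2}{\ell^2+(\nu_1+\nu_2)^2}. \tag{4}$$

These quantities satisfy

$$\ell=-2\rho\sin^2\sigma,\qquad \nu_1\nu_2=(1-A)\sin^2\sigma,\qquad 1-\lambda_1\lambda_2=(1+A)\sin^2\sigma. \tag{5}$$

With $\xi_j=2\nu_js_j$ and $X_j=e^{\xi_j}$, the two-soliton solution of (3) for $\kappa=0$ is [7]

$$\Psi_0=e^{2i\sigma}\frac{\tau[\bar z_j^2]}{\tau},\qquad \tau[c_j]=1+c_1X_1+c_2X_2+Ac_1c_2X_1X_2,\qquad \tau=\tau[1]. \tag{6}$$

As $T\to-\infty$ it approaches exponentially the product of two exact oblique solitons,

$$\Psi_{\rm in}=-S_{\lambda_1}(s_1)\,S_{\lambda_2}\Big(s_2+\frac{\ln A}{2\nu_2}\Big). \tag{7}$$

Any pair with these slopes takes the form (7) after a choice of the origin and of the overall phase.

&nbsp;

**3.** Equation (1) is elliptic, so we must specify what a collision is. Fix an integer $N\ge2$ and a sufficiently large constant $K\ge K_0(N,\lambda_1,\lambda_2)$. Let $\Omega$ be the region $|T|\le T_0=K\ln M$, $|Y|\le\sqrt M$. A *collision* is a family of exact solutions of (1) in $\Omega$, one for each large $M$, with two properties:

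(a) $\Psi$ and each of its derivatives in $x,y$ remain uniformly bounded as $M\to\infty$;

(b) on the entrance side $T=-T_0$, the $L^2(dY)$ norm of $\Psi-\Psi_{\rm in}$ is $O(M^{-2N-2})$.

Condition (a) says that the flow is smooth on the scale of the healing length. No boundary values are prescribed on the other three sides.

Linear waves will be labelled by a real parameter $z$, with

$$k=z-\frac1z,\qquad \Lambda=\frac12\Big(z+\frac1z\Big),\qquad \gamma_j=\frac{zz_j-1}{z-z_j},\qquad \Theta=k(Y-\Lambda T)=\alpha_1\xi_1+\alpha_2\xi_2, \tag{8}$$

where $\alpha_1=k(\Lambda-\lambda_2)/(2\nu_1\ell)$ and $\alpha_2=-k(\Lambda-\lambda_1)/(2\nu_2\ell)$. The symbol $O(M^{-a+0})$ means $O(M^{-a+\varepsilon})$ for every $\varepsilon>0$.

We shall prove that **collisions exist, and that every collision has the following four properties in $|Y|\le\frac12\sqrt M$.**

*(A) Integrable limit.* There are functions $\Psi_m(Y,T)$, independent of $M$ and of the collision, such that

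$$\Psi=\Psi_0+\kappa\Psi_1+\dots+\kappa^N\Psi_N+O(M^{-2N-2+0}), \tag{9}$$

uniformly and in $L^2(dY)$, with all derivatives. Moreover $\sup|\Psi-\Psi_0|=O(M^{-2})$.

*(B) Shifts.* On the exit side $T=T_0$, the density minima of the two solitons are displaced from the incoming lines by

$$\boxed{\;\Delta y_{1,2}=\pm\frac{\ln(1/A)-\kappa B}{2\nu_{1,2}\cos\theta_{1,2}}+O(M^{-4+0}),\qquad B=\frac43\ln\frac1A+\frac{2\nu_1\nu_2}{3\ell^2}.\;} \tag{10}$$

*(C) Radiation.* Let $\Psi_*$ be $\Psi_0$ with $(\xi_1,\xi_2)$ replaced by $(\xi_1+\kappa B,\xi_2-\kappa B)$. On the exit side

$$|\Psi|^2=|\Psi_*|^2+\frac{\kappa}{2\pi i}\int_{-\infty}^{\infty}k\,\overline{R(z)}\,(\gamma_1\gamma_2)^{\operatorname{sgn}z}e^{i\Theta}\frac{dz}z+O(M^{-4+0}), \tag{11}$$

where

$$R=\frac4{3\ell}\Big[(\Lambda-\lambda_1)(\Lambda-\lambda_2)\Big(1-\frac{k^2}{4\ell^2}\Big)J_1+6\nu_1\nu_2J_2\Big], \tag{12}$$

$$J_m=(1-A)^m\frac{|\Gamma(m+i\alpha_1)\Gamma(m+i\alpha_2)|^2}{\Gamma(2m)^2}\;{}_2F_1(m+i\alpha_1,m+i\alpha_2;2m;1-A). \tag{13}$$

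For every pair $\lambda_1,\lambda_2$ one has $R(\pm1)>0$. The rate $M^{-2}$ in (A) therefore cannot be improved by readjusting the solitons.

*(D) Recoil.* Put $\langle u,v\rangle=\operatorname{Re}\int\bar uv\,dY$ and $\omega(u,v)=\langle u,iv\rangle$. For one soliton, $\omega(S_\lambda',\cdot)$ vanishes on $S_\lambda'$ and $iS_\lambda$, and equals $-2\nu$ on $\partial_\lambda S_\lambda$. As usual in soliton perturbation theory, we therefore define the change of $\lambda_j$ by the projection

$$\delta\lambda_j=-\frac1{2\nu_j}\,\omega(\partial_j\Psi_*,\Psi-\Psi_*)\big|_{T=T_0}. \tag{14}$$

Then

$$\delta\lambda_{1,2}=\pm\frac{\kappa^2}{16\pi\nu_{1,2}\,\ell}\int_{-\infty}^\infty k^2(\Lambda-\lambda_{2,1})|R|^2\frac{dz}z+O(M^{-6+0}). \tag{15}$$

Both integrals are positive, so $\delta\lambda_1>0>\delta\lambda_2$ for large $M$.

&nbsp;

**4.** We first solve the 1D equation linearized about $\Psi_0$,

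$$Lv\equiv iv_T+\tfrac12v_{YY}+(1-2|\Psi_0|^2)v-\Psi_0^2\bar v=0. \tag{16}$$

Expansions in squared eigenfunctions go back to Kaup [12]. For dark solitons, including the singularities at $z=\pm1$, see Ossi, Prinari and Yang [13]. We prove directly the two-soliton formula and the growth bound that we need.

The Lax pair, with $n=|\Psi_0|^2$, is

$$\chi_Y=\begin{pmatrix}i\Lambda&\Psi_0\\ \bar\Psi_0&-i\Lambda\end{pmatrix}\chi,\qquad \chi_T=\begin{pmatrix}-i\Lambda^2-\frac i2(n-1)&-\Lambda\Psi_0+\frac i2\Psi_{0,Y}\\ -\Lambda\bar\Psi_0-\frac i2\bar\Psi_{0,Y}&i\Lambda^2+\frac i2(n-1)\end{pmatrix}\chi. \tag{17}$$

Its standard reflectionless Jost solution [7,14] is

$$\chi=\frac{e^{i\Theta/2}}\tau\begin{pmatrix}P\\-iQ\end{pmatrix},\qquad P=z^{1/2}e^{i\sigma}\tau[\gamma_j\bar z_j],\qquad Q=z^{-1/2}e^{-i\sigma}\tau[\gamma_jz_j]. \tag{18}$$

By (17), the pair $(U,V)=(\chi_1^2,\chi_2^2)$ satisfies the system obeyed by $(v,\bar v)$ when $Lv=0$. Its only poles with $z\neq0,\infty$ are double poles at $z_1,z_2$.

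We have $\gamma_j(1/z)=1/\gamma_j(z)$, $\gamma_j(\bar z_j)=0$, $\gamma_2(\bar z_1)=-\gamma_1(\bar z_2)=\rho$ and $e^{i\Theta(\bar z_j)}=X_j$. These give

$$\lim_{z\to z_j}\gamma_j^{-2}U=U(\bar z_j)=\frac i{2\nu_j}\partial_{\xi_j}\Psi_0, \tag{19}$$

and the same for $V$ with $\bar\Psi_0$. Since $\tau$ is comparable to $(1+X_1)(1+X_2)$, the first $z$ derivatives of $\gamma_j^{-2}(U,V)$ at $z_j$ and of $(U,V)$ at $\bar z_j$ are $O(1+|T|)$, uniformly in $Y$.

Let the contour $\mathcal C$ follow the real axis from $-\infty$ through $0$ to $\infty$, with detours passing above $\pm1,z_1,z_2$. We claim that the propagator of $(v,\bar v)$ has the kernel

$$G=\frac1{2\pi}\int_{\mathcal C}\frac{dz}{z^2-1}\begin{pmatrix}U\\V\end{pmatrix}(z;Y,T)\;\big(-V,\ U\big)(1/z;Y',T'), \tag{20}$$

and that

$$\|G(T,T')\|_{L^2\to L^2}\le Ct^2,\qquad t=1+|T|+|T'|. \tag{21}$$

*The residues at $\pm1,z_j,\bar z_j$ add up to zero.* Each entry of the integrand is $\pm a(z)^2/(z^2-1)$, where $a(z)$ is a component of $\chi(z;Y,T)$ times a component of $\chi(1/z;Y',T')$. Since $\det(\chi(z),\chi(1/z))=-ik$, the function $[a(z)-a(1/z)]/k$ is a constant multiple of an entry of the transition matrix of (17) from $(Y',T')$ to $(Y,T)$. It is thus entire in $\Lambda$. The product $a(z)a(1/z)$ is rational and bounded at infinity.

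The form $dz/(z^2-1)=2\,d\Lambda/k^2$ is invariant under $z\to1/z$. Hence the sum of the residues is proportional to the integral over a large circle

$$\oint\Big\{[a(z)-a(1/z)]^2+2a(z)a(1/z)\Big\}\frac{d\Lambda}{k^2},$$

and both terms give zero. We may therefore replace $\mathcal C$ by its mirror image $\bar{\mathcal C}$.

*Initial value.* For $T=T'$ and $z\to0,\infty$, the integrand in (20) is

$$e^{ik(Y-Y')}\big[\operatorname{diag}(1,z^{-2})+O(k^{-1}dk/dz)\big].$$

The first term gives $\delta(Y-Y')$ times the unit matrix. The rest gives a locally square-integrable kernel. By Jordan's lemma at $z=0$ and $z=\infty$, that kernel vanishes for $Y>Y'$ (close $\mathcal C$ upwards) and for $Y<Y'$ (close $\bar{\mathcal C}$ downwards).

*Bound.* Write (20) as an indented real integral plus the residues at $z_1,z_2$, and isolate neighbourhoods of $z=\pm1$ with a smooth cutoff. The part away from $\pm1$ is a finite sum of bounded Fourier multipliers composed with multiplications by bounded functions. Its norm is $O(1)$.

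The remaining kernel is $O(t)$, by (19) and the estimate following it. For $Y-Y'\ge Ct$ the residues decay exponentially in $Y-Y'$. In the same range, the substitution $k'=k[1-\Lambda(T-T')/(Y-Y')]$ turns the integrals near $\pm1$ into

$$\int\frac{\varphi(k')e^{ik'(Y-Y')}}{k'+i0}\,dk',$$

with $\varphi$ uniformly smooth and compactly supported. These decay faster than any power of $Y-Y'$. For $Y-Y'\le-Ct$ we use $\bar{\mathcal C}$ in the same way. Schur's test now gives (21). Since (20) is a superposition of solutions with the correct initial value, uniqueness in $L^2$ proves the claim.

&nbsp;

**5.** We now prove existence and the expansion (9). Substitution of a power series in $\kappa$ into (3) gives

$$L\Psi_1=\partial_1\partial_2\Psi_0,\qquad L\Psi_2=\partial_1\partial_2\Psi_1-\tfrac12F''(\Psi_1,\Psi_1),\qquad\dots, \tag{22}$$

where $F''$ is the second real differential of $F$ at $\Psi_0$. The first source decays exponentially in both $s_1$ and $s_2$.

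We solve each equation by Duhamel's formula from $T=-\infty$. By (21) and induction, each $\Psi_m$ with $m\ge1$ has an $L^2(dY)$ norm that decays exponentially as $T\to-\infty$ and grows at most polynomially as $T\to+\infty$. Differentiating the equations gives the same for all derivatives. The partial sum $\Psi^{[N]}$ therefore satisfies (1) in $\Omega$ up to a residual $E_N=O(M^{-2N-2+0})$. For large $K$ it also satisfies (b).

*Existence.* We remove the residual with an exponentially weighted Green's function, a device familiar from inverse problems [15]. Let $\tilde F$ be smooth, globally Lipschitz and equal to $F$ for $|\Psi|\le3$. Let $q$ be four times its Lipschitz constant. We work in the strip $|y|\le2\sqrt M$ with the norm $\|e^{-qx/M}v\|_{L^2}$.

On the Fourier component $e^{qx/M}e^{i(p-M)x}$, the operator $2iM\partial_x+\Delta$ acts as $\partial_y^2+w^2$, where

$$w^2=M^2-(p-iq/M)^2,\qquad \operatorname{Im}w\ge0.$$

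A right inverse has the kernel $e^{iw|y-y'|}/(2iw)$. For $|p|\ge M/2$ its norm is at most $1/|\operatorname{Im}w^2|\le1/q$. For $|p|<M/2$ the kernel is bounded by $1/M$, so its norm in the strip is at most $4/\sqrt M$. Thus, for large $M$, the operator $iM\partial_x+\frac12\Delta$ has a right inverse $\mathcal K$ of norm at most $2/q$.

Let $\Omega'$ be the part $|x|\le M(T_0+1)$ of the strip, and take $N'>N$. The right-hand side of

$$v=-\mathcal K\,\mathbf 1_{\Omega'}\big[\tilde F(\Psi^{[N']}+v)-\tilde F(\Psi^{[N']})+E_{N'}\big] \tag{23}$$

is a contraction with constant $\frac12$. Removing the weight, the fixed point obeys $\|v\|_{L^2(\Omega')}=O(M^{2qK+1}\kappa^{N'+1})$. Interior elliptic estimates on discs of radius $1/M$ bound $v$ in $C^m(\Omega)$ at the cost of a factor $M^{m+1}$.

Given $m$, we can therefore choose $N'$ so that $\Psi=\Psi^{[N']}+v$ lies within $M^{-2N-3}$ of $\Psi^{[N+1]}$ in $C^m(\Omega)$ for large $M$. In particular $|\Psi|<3$, so $\Psi$ solves (1) exactly. Letting $m$ increase slowly enough with $M$ gives a family satisfying (a) and (b).

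*Expansion of an arbitrary collision.* Equation (1) reads $\Psi_T=i[\frac12\Delta\Psi+F(\Psi)]$. By (a) and induction, all derivatives of $\Psi$ in $Y,T$ are bounded. The same holds for $v=\Psi-\Psi^{[N]}$.

Say that $v$ has *order $a$ up to $T_*$* if, for every $b<1$, its $L^2$ norm over $|Y|\le b\sqrt M$ is $O(M^{-a+0})$ uniformly for $-T_0\le T\le T_*$. On a square $\Pi$ of side $h\le1$, Taylor's formula and the equivalence of norms on polynomials give, for any $l$,

$$\sup_\Pi|\partial^mv|\le C_{m,l}\big(h^{-m-1}\|v\|_{L^2(\Pi)}+h^l\big).$$

Take $h=M^{-\varepsilon}$. If $T_*\ge-T_0+1$, order $a$ then implies the same bound for every derivative of $v$, in $L^2(dY)$ and uniformly.

Let $\zeta$ be a smooth cutoff depending on $Y/\sqrt M$. We alternate two steps.

(i) Suppose $v$ has order $2N+2$ up to $T_*$, as it does for $T_*=-T_0$. Boundedness of the derivatives gives

$$|(i\partial_T+\tfrac12\partial_Y^2)(\zeta v)|\le C_0|\zeta v|+CM^{-1/2},$$

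with $C_0$ independent of $\zeta$. By Gronwall's inequality, $\|\zeta v\|_{L^2}\le CM^{-1/4}e^{C_0(T-T_*)}$. Hence $v$ has order $\frac18$ up to the smaller of $T_0$ and $T_*+\ln M/(8C_0)$.

(ii) Suppose $v$ has order $a>0$ on this longer interval. We have

$$L(\zeta v)=\zeta\big[\kappa\partial_1\partial_2v-E_N+O(M^{-2+0}|v|+|v|^2)\big]+\zeta_Yv_Y+\tfrac12\zeta_{YY}v.$$

By (21), Duhamel's formula from $-T_0$ costs only powers of $\ln M$. So $v$ has order $\min(2N+2,\,a+\frac12,\,2a)$, and finitely many repetitions restore the order $2N+2$.

After at most $16KC_0+1$ rounds we reach $T_0$. This proves (9).

&nbsp;

**6.** Next we compute $\Psi_1$ downstream. Put

$$W=-\partial_{\xi_1}\partial_{\xi_2}\ln\tau=\frac{(1-A)X_1X_2}{\tau^2},\qquad \iint W\,d\xi_1d\xi_2=\ln\frac1A.$$

This function and its derivatives are $O(e^{-|\xi_1|-|\xi_2|})$. Let $\partial_A$ act only on the explicit coefficient $A$ in (6). Then

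$$\partial_1\partial_2\Psi_0=8\nu_1\nu_2W(\Psi_0-1),\qquad L(A\partial_A\Psi_0)=-4\ell^2W(\Psi_0+1). \tag{24}$$

To check (24), write $\Psi_0=g/\tau$ and use Hirota derivatives, as in [8]. The first identity follows from

$$D_{\xi_1}D_{\xi_2}\,g\cdot\tau=D_{\xi_1}D_{\xi_2}\,\tau\cdot\tau=2(A-1)X_1X_2.$$

For the second, the left-hand side of (3) equals

$$\tau^{-2}\big[(iD_T+\tfrac12D_Y^2)g\cdot\tau\big]-g\tau^{-3}\big[\tfrac12D_Y^2\tau\cdot\tau-\tau^2+|g|^2\big].$$

If $A$ is replaced by $A'$ in (6), only the monomial $X_1X_2$ survives in the two brackets. Its coefficients are $\mp16\nu_1\nu_2(A'-A)\sin^2\sigma$, respectively. Differentiating in $A'$ and using (5) gives the result.

The function $(A\partial_A-\partial_{\xi_2})\Psi_0=O(X_2/\tau)$ is exponentially small upstream, and $(A\partial_A-\partial_{\xi_1})\Psi_0=O(X_1/\tau)$ is exponentially small downstream. By (24),

$$\Psi_1=\frac{2\nu_1\nu_2}{3\ell^2}(A\partial_A-\partial_{\xi_2})\Psi_0+\eta,\qquad L\eta=H\equiv\frac{16}3\nu_1\nu_2W(2\Psi_0-1), \tag{25}$$

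with $\eta$ vanishing upstream. For $T\to+\infty$ the Duhamel integral may be extended over all $T'$, with an error $O(e^{-cT})$ in every Sobolev norm for some $c>0$. Thus

$$\eta=\frac i{2\pi}\int_{\mathcal C}\frac{U(z)\mu(1/z)}{z^2-1}dz+O(e^{-cT}),\qquad \mu=\iint(\bar HU+HV)\,dYdT. \tag{26}$$

The residue at $z_j$ is taken before the integration defining $\mu$. It involves only the value and first derivative of $\bar HU+HV$ at $\bar z_j$, and both are integrable.

The splitting (25) makes the integrand of $\mu$ factorize. Put

$$f_1=e^{i\phi_2/2}(1+\rho\bar z_2X_2),\qquad f_2=e^{i\phi_1/2}(1-\rho\bar z_1X_1).$$

Comparing the coefficients of $1,X_1,X_2,X_1X_2$ gives

$$\tau(\Psi_0-1)=2i\sin\sigma\,f_1f_2,\qquad \tau(\ln W)_Y=2\sin\sigma\,(\bar f_1f_2+f_1\bar f_2).$$

By (17), $(\chi_1\chi_2)_Y=\bar\Psi_0U+\Psi_0V$. Therefore

$$\begin{aligned}&W\big[(2\bar\Psi_0-1)U+(2\Psi_0-1)V\big]-(W\chi_1\chi_2)_Y\\ &\quad=W\big[(\bar\Psi_0-1)\chi_1^2+(\Psi_0-1)\chi_2^2-(\ln W)_Y\chi_1\chi_2\big]\\ &\quad=-2i\sin\sigma\,We^{i\Theta}\tau^{-3}(\bar f_1P-f_1Q)(\bar f_2P-f_2Q).\end{aligned} \tag{27}$$

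The last two factors are

$$\bar f_1P-f_1Q=\frac{zz_1-1}{\sqrt{zz_1}}\,\tau\,(1+\rho\gamma_2X_2),\qquad \bar f_2P-f_2Q=\frac{zz_2-1}{\sqrt{zz_2}}\,\tau\,(1-\rho\gamma_1X_1). \tag{28}$$

In the first identity, the coefficients of $X_1^0$ and $X_1^1$ are quadratics in $X_2$ whose constant and leading terms agree on the two sides. On both sides they vanish at $X_2=-1$ and $X_2=-1/A$, respectively. This follows from $z=(\gamma_2z_2-1)/(\gamma_2-z_2)$ and its special case $\bar z_1=(\rho z_2-1)/(\rho-z_2)$. The second identity is obtained by exchanging the indices.

We now use $(zz_1-1)(zz_2-1)/(ze^{i\sigma})=2ik\sin\sigma\,\gamma_1\gamma_2/(\gamma_1\gamma_2-1)$ and $dYdT=d\xi_1d\xi_2/(4\nu_1\nu_2\ell)$. The result is

$$\mu=k\gamma_1\gamma_2R,\qquad R=\frac{16\sin^2\sigma}{3\ell(\gamma_1\gamma_2-1)}\iint e^{i\Theta}W\,\frac{(1-\rho\gamma_1X_1)(1+\rho\gamma_2X_2)}\tau\,d\xi_1d\xi_2. \tag{29}$$

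*The poles.* Expression (27) contains the factor $\gamma_1$, so its first derivative at $\bar z_1$ requires only the value there of the integrand in (29). That value is $W\partial_{\xi_1}\ln\tau=\frac12(W-\partial_{\xi_1}W)$, with integral $\frac12\ln(1/A)$. The point $\bar z_2$ is treated in the same way. To first order at $\bar z_{1,2}$, Eq. (5) then gives

$$\mu=\mp\tfrac{8i}3\,\nu_{1,2}\,\gamma_{1,2}\ln(1/A).$$

The function $\gamma_j/(z^2-1)$ has residue $1$ at $z_j$. By (19), the two poles contribute $\frac43\ln(1/A)\,(\partial_{\xi_1}-\partial_{\xi_2})\Psi_0$ to (26).

*The real axis.* Denote the four terms $1,X_1,X_2,AX_1X_2$ of $\tau$ by $\tau_{--},\tau_{+-},\tau_{-+},\tau_{++}$. Direct differentiation gives

$$4W\tau_{\epsilon_1\epsilon_2}/\tau=(1-\epsilon_1\partial_{\xi_1})(1-\epsilon_2\partial_{\xi_2})W-6\epsilon_1\epsilon_2W^2.$$

Integration by parts thus expresses (29) through $J_m=\iint e^{i\Theta}W^m\,d\xi_1d\xi_2$ with $m=1,2$. Here the $X_1$ integral is a beta integral and the $X_2$ integral is Euler's hypergeometric integral, which gives (13).

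From (8) we have

$$\frac{\gamma_1-\gamma_2}{\gamma_1\gamma_2-1}=\rho,\qquad \frac{\gamma_1\gamma_2+1}{\gamma_1\gamma_2-1}=\frac{2(\Lambda\cos\sigma-\cos\beta)}{ik\sin\sigma},\qquad \frac{\gamma_1+\gamma_2}{\gamma_1\gamma_2-1}=\frac{2(\Lambda\cos\beta-\cos\sigma)}{ik\sin\sigma}.$$

With (5), the coefficient of $J_2$ in $3\ell R/4$ is then $6\nu_1\nu_2$. The coefficient of $J_1$ is

$$\lambda_1\lambda_2-1+\nu_1\nu_2\alpha_1\alpha_2+\frac2k\big[\alpha_1\nu_1(1-\Lambda\lambda_2)+\alpha_2\nu_2(1-\Lambda\lambda_1)\big]=(\Lambda-\lambda_1)(\Lambda-\lambda_2)\Big(1-\frac{k^2}{4\ell^2}\Big).$$

This proves (12). At $z=\pm1$ we have $k=0$, $\Lambda=\pm1$ and $J_m>0$, so both terms of (12) are positive.

For real $z$ the function $R$ is smooth, decays faster than any power of $k$, and satisfies $R(1/z)=\overline{R(z)}$. The factor $k$ in $\mu$ cancels the poles at $\pm1$. Collecting the terms, we obtain for $T\to+\infty$

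$$\Psi_1=\mathcal D\Psi_0+r+O(e^{-cT}),\qquad \mathcal D=B(\partial_{\xi_1}-\partial_{\xi_2}),\qquad r=\frac1{2\pi i}\int_{-\infty}^\infty\frac{R(1/z)U(z)}{\gamma_1\gamma_2}\frac{dz}z. \tag{30}$$

In particular $\Psi_1$ is bounded, which completes the proof of (A).

&nbsp;

**7.** We now show that the wave $r$ leaves the solitons. Choose $b$ with $\max|\lambda_j|<b<1$. In the part $z>0$ of (30), deform the path to $z=\exp(u-i\delta')$, where $u$ is real, $\delta'=\delta/\cosh2u$ and $\delta$ is small. The imaginary parts of $\alpha_{1,2}$ stay $O(\delta)$, so $R(1/z)$ remains analytic and rapidly decreasing. For $Y\le bT$,

$$\operatorname{Im}\Theta=2\sin\delta'\,(T\cosh2u\cos\delta'-Y\cosh u)\ge cT+\frac{c\,(bT-Y)}{\cosh u}.$$

Hence this part is $O(e^{-cT})$ in $L^2(Y\le bT)$, with all derivatives. Likewise the part $z<0$ is exponentially small for $Y\ge-bT$.

Where a part is not small, the ratios of $\tau$ functions in $U$ may be replaced by their limits at $Y\to\pm\infty$, again with an exponentially small error. So $r$ reduces to two separated free wave packets. Their Fourier transforms have modulus $|zR/(2\Lambda)|$.

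For large $K$, all terms $O(e^{-cT_0})$ are negligible. By (9) and (30), $\Psi=\Psi_*+\kappa r+O(M^{-4+0})$ on the exit side, with derivatives. The soliton minima of $|\Psi_*|^2$ are nondegenerate and lie at $\xi_1=\ln(1/A)-\kappa B$ and $\xi_2=\kappa B$. The incoming lines are $\xi_1=0$ and $\xi_2=\ln(1/A)$. This proves (B).

The density variation $\bar\Psi_0U+\Psi_0V$ behaves as $ke^{i\Theta}$ for $Y\to-\infty$ and as $k\gamma_1^2\gamma_2^2e^{i\Theta}$ for $Y\to+\infty$. This gives (11) and proves (C).

For (D) we balance the recoil against the emitted waves, an idea used for other soliton collisions in [16,17]. For decaying functions,

$$\frac d{dT}\omega(u,v)=\langle u,Lv\rangle-\langle Lu,v\rangle.$$

We apply this to

$$I_j=\omega(\partial_j\Psi_0,\Psi_2)-\tfrac12\omega(\Psi_1,\partial_j\Psi_1),$$

using (22), $L\partial_j\Psi_0=0$ and $L\partial_j\Psi_1=\partial_j\partial_1\partial_2\Psi_0-F''(\partial_j\Psi_0,\Psi_1)$. The form $\langle\cdot,F''(\cdot,\cdot)\rangle$ is symmetric, since $F$ is a gradient. The terms containing it therefore cancel, leaving

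$$\frac{dI_j}{dT}=\langle\partial_j\Psi_0,\partial_1\partial_2\Psi_1\rangle-\tfrac12\langle\Psi_1,\partial_j\partial_1\partial_2\Psi_0\rangle+\tfrac12\langle\partial_j\Psi_1,\partial_1\partial_2\Psi_0\rangle. \tag{31}$$

By (30) and the decay of $r$ near the solitons, each integrand decays exponentially in the $(Y,T)$ plane. Take $j=1$, integrate over $T$, and integrate the middle term by parts. We obtain

$$\iint\partial_2\operatorname{Re}\big(\partial_1\bar\Psi_0\,\partial_1\Psi_1\big)\,dYdT.$$

The boundary term at $s_2=-\infty$ vanishes. The one at $s_2=+\infty$ is proportional to $\int S_{\lambda_1}'S_{\lambda_1}''\,ds=0$. The case $j=2$ is the same. Since $I_j(-\infty)=0$, it follows that $I_j=O(e^{-cT})$ downstream.

Now insert (30) in $I_j$. The cross terms between $r$ and the solitons are exponentially small. Up to such terms, both $\omega(\mathcal D\Psi_0,\partial_j\mathcal D\Psi_0)$ and $\omega(\partial_j\Psi_0,\mathcal D^2\Psi_0)$ equal $B^2\omega(\partial_j\Psi_0,\partial_j^2\Psi_0)/(4\nu_j^2)$. Therefore

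$$\omega\big(\partial_j\Psi_0,\Psi_2-\tfrac12\mathcal D^2\Psi_0\big)=\tfrac12\omega(r,\partial_jr)+O(e^{-cT}). \tag{32}$$

Plancherel's formula for the two packets gives, up to $O(e^{-cT})$,

$$\omega(r,\partial_jr)=-\frac1{4\pi}\int(\partial_j\Theta)\frac{z^2}\Lambda|R|^2\frac{dz}z=-\frac1{4\pi}\int(\partial_j\Theta)\,k|R|^2\frac{dz}z, \tag{33}$$

where the last step is symmetrization under $z\to1/z$. On the exit side,

$$\Psi-\Psi_*=\kappa r+\kappa^2\big(\Psi_2-\tfrac12\mathcal D^2\Psi_0\big)+O(M^{-6+0}).$$

Substituting this in (14), with (32), (33) and $\partial_j\Theta=2\nu_j\alpha_j$, yields (15). The integrals in (15) are positive because $(\Lambda-\lambda_j)/z>0$ and $R(\pm1)\ne0$. This proves (D).

&nbsp;

**8.** We compare (10) with earlier results. Setting $\kappa=0$ and $\cos\theta_j=1$ gives the Zakharov–Shabat shifts used in [5]. The final formula of [8] corresponds to $B=0$, and its two incompatible Hirota coefficients correspond to $B=\pm2\nu_1\nu_2/\ell^2$. None of these contains the logarithmic term of $B$.

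Shallow solitons provide an independent check. For $\lambda_1\to1$ and $\lambda_2\to-1$ we have $\ln(1/A)\simeq\nu_1\nu_2$, so the numerator in (10) becomes $\nu_1\nu_2(1-\frac32\kappa)$. The weakly nonlinear shift of shallow-water solitons, whose long-wave hydrodynamics is the same, is proportional to $(1+2\cos\vartheta)/(1-\cos\vartheta)$, where $\vartheta$ is the angle between the propagation directions [10]. With $\cos\vartheta=-1+\kappa$ this gives the same factor $1-\frac32\kappa$.

For the symmetric crossing $\theta_1=-\theta_2=\theta$ we have $A=\lambda^2$, and

$$\Delta y_1=\frac1{\nu\cos\theta}\Big[\Big(1-\frac{8\lambda^2}{3M^2}\Big)\ln\frac1\lambda-\frac{\nu^2}{6M^2}\Big]+O(M^{-4+0}). \tag{34}$$

Table I evaluates (34) for the parameters of [5].

*Table I. The shift $\Delta y_1$ for $\lambda=M\sin\theta$. The last column is quoted from [5].*

| $M$ | $\theta$ | 1D formula | Eq. (34) | Simulations of [5] |
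|---|---|---|---|---|
| 5 | 0.10 | 0.802 | 0.779 | 0.5 |
| 6 | 0.08 | 0.838 | 0.822 | 0.6 |
| 7 | 0.07 | 0.819 | 0.807 | 0.6 |
| 8 | 0.06 | 0.837 | 0.828 | 0.6 |
| 10 | 0.05 | 0.801 | 0.795 | 0.5 |

The correction has the sign of the reported discrepancy but covers less than a tenth of it. This supports the explanation given in [5] in terms of waves from the obstacles and numerical limitations; the grid step there was $0.2$. We have not computed the constant in the remainder of (34), so the comparison at these Mach numbers is only indicative.

&nbsp;

**9. Conclusions:** We have constructed exact stationary flows containing the collision of two oblique dark solitons and proved that they converge to the integrable 1D collision as $M\to\infty$. This establishes the conjecture of [5] for two solitons, with the asymptotic limit understood as the hypersonic one. At large finite $M$ the shifts are given by (10), the crossing emits waves of amplitude of order $M^{-2}$ with the spectrum (12), and the soliton parameters change according to (15). Through $\lambda=M\sin\theta$, the last effect corresponds to angles of order $M^{-5}$, which is consistent with the elastic appearance of the simulated collisions. The results hold for fixed $\lambda_1\neq\lambda_2$ in the expanding region $\Omega$. Existence in the whole plane at fixed $M$ and stability in physical time are not addressed.

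&nbsp;

**References**

[1] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).

[2] G. A. El, A. Gammal and A. M. Kamchatnov, Phys. Rev. Lett. **97**, 180405 (2006).

[3] A. M. Kamchatnov and L. P. Pitaevskii, Phys. Rev. Lett. **100**, 160402 (2008); M. A. Hoefer and B. Ilan, Multiscale Model. Simul. **10**, 306 (2012).

[4] A. Amo *et al.*, Science **332**, 1167 (2011).

[5] E. S. Annibale and A. Gammal, Phys. Lett. A **376**, 46 (2011); arXiv:1103.0474.

[6] G. A. El and A. M. Kamchatnov, Phys. Lett. A **350**, 192 (2006); G. A. El *et al.*, Phys. Rev. E **80**, 046317 (2009).

[7] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[8] E. G. Khamis and A. Gammal, arXiv:1202.0697 (2012).

[9] P. Chamorro-Posada and G. S. McDonald, Opt. Lett. **28**, 825 (2003).

[10] J. W. Miles, J. Fluid Mech. **79**, 157 (1977).

[11] *Interactions between two solitons with an arbitrary collision direction in two-dimensional Bose-Einstein condensates*, Eur. Phys. J. B (2008), doi:10.1140/epjb/e2008-00192-y.

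[12] D. J. Kaup, J. Math. Anal. Appl. **54**, 849 (1976).

[13] N. J. Ossi, B. Prinari and J. Yang, arXiv:2512.20585 (2025).

[14] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987).

[15] J. Sylvester and G. Uhlmann, Ann. Math. **125**, 153 (1987).

[16] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[17] Y. Martel and F. Merle, Ann. Math. **174**, 757 (2011).
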